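\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\begin{document}

\title{Does entropy maximization demand holographic equipartition in an inhomogeneous universe?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a flat Friedmann universe, saturation of the horizon entropy brings with it Padmanabhan's holographic equipartition, $N_{bulk}/N_{surf}\to1$. We ask what survives when no symmetry, matter model or cosmological constant is assumed, and the null energy condition holds only asymptotically. We prove that the final value of this ratio has a gap. For a generic freely falling observer whose entropy saturates, it is either $1$ or at least $3/2$. A closed universe that settles uniformly has two possible fates. Either the ratio tends to $1$ everywhere and the stress tensor tends in the mean to a cosmological constant, or space has positive scalar curvature and the final ratio is at least $3$ somewhere. Explicit solutions show that $3/2$ and $3$ are optimal, and that the final cosmological constant may differ from one observer to another.
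\end{abstract}

\section{Introduction}

The thermal properties of horizons \cite{GH}, and Jacobson's derivation of Einstein's equation from the Clausius relation \cite{Jacobson}, suggest a thermodynamic reading of gravity. Padmanabhan \cite{Paddy1} applied this idea to cosmology. In his law of emergence, the Hubble volume grows until the number $N_{bulk}$ of degrees of freedom inside it equals the number $N_{surf}$ on its boundary. Pav\'on and Radicella \cite{PR} argued that the universe, like an ordinary macroscopic system, tends to a maximum of entropy.

Krishna and Mathew \cite{KM} compared the two principles for dynamical dark energy in a flat Friedmann (FLRW) universe. They concluded that both ask for an asymptotically de Sitter universe with $\omega\ge-1$, and that neither needs a pure cosmological constant. The link between the principles has also been established for curved FLRW models and for Gauss--Bonnet and Lovelock gravity \cite{KM2,KBM}. These results all assume homogeneity and isotropy.

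Beyond FLRW, the question is one of cosmic no-hair. Wald's theorem \cite{Wald} treats Bianchi models with a given $\Lambda>0$, and Creminelli et al.\ \cite{CHSV} treat cosmologies with $\Lambda>0$ and two-dimensional symmetry orbits. Maleknejad and Sheikh-Jabbari \cite{MS} replace $\Lambda$ by slow-roll inflation and bound the anisotropy of Bianchi models. The closest earlier work on the thermodynamic side is that of Carroll and Chatwin-Davies \cite{CCD}. They deduce de Sitter asymptotics from the saturation of the generalized entropy of a Q-screen, with no $\Lambda$, in FLRW and Bianchi~I spacetimes. Without symmetry, obstructions to positive scalar curvature have been used to exclude a global recollapse \cite{BT,KS}, and expansion in all directions has been used to restrict the topology of space \cite{GL}.

In this paper we keep the Hubble entropy and the degrees of freedom of \cite{Paddy1,KM}, and remove all symmetry. Entropy maximization then no longer implies equipartition: the Nariai universe has constant entropy and $N_{bulk}=3N_{surf}$. We show that the implication can fail only by a definite amount. A small persistent excess of $N_{bulk}$ keeps space positively curved, while still letting every length, or every area, grow without bound. Inequalities of Gromov \cite{Gromov} and Llarull \cite{Llarull} forbid this. The resulting thresholds, $3/2$ for lengths and $3$ for areas, are sharp and, to our knowledge, new. No bound on the curvature or on any spatial derivative is assumed.

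Section 2 sets up the law of emergence without symmetry. Section 3 derives the constraints on $N_{bulk}/N_{surf}$ and proves the gap for generic observers (Theorem \ref{t1}). Section 4 determines the equilibria of closed universes (Theorem \ref{t2}). Section 5 gives the examples, and Section 6 concludes.

\section{The law of emergence without symmetry}

Consider a smooth metric
\begin{equation}
g=-dt^2+h_t \qquad\text{on } [0,\infty)\times\Sigma ,
\end{equation}
where $\Sigma$ is a connected 3-manifold without boundary. Each $x\in\Sigma$ labels a freely falling observer with velocity $u=\partial_t$. Unless stated otherwise, $\Sigma$ need not be compact or complete, so it may be a small bundle of worldlines in a larger universe. Write
\[
K=\tfrac12\partial_th_t,\qquad H=\tfrac13\tr K,\qquad \sigma=K-Hh_t ,
\]
and let $R$ be the scalar curvature of $h_t$. We use units with $8\pi G=1$ and $l_p^2=G$. The total stress tensor $T$, which includes any dark energy, equals the Einstein tensor. Its density, mean pressure and energy flux are $\rho=T(u,u)$, $p=\frac13\tr_{h_t}T$ and $q(e)=-T(u,e)$.

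An observer with $H>0$ evaluates the formulas of \cite{Paddy1,KM} with the local value of $H$:
\begin{equation}
S=\frac{\pi}{l_p^2H^2},\qquad N_{surf}=\frac{4\pi}{l_p^2H^2},\qquad
N_{bulk}=-\frac{2(\rho+3p)V}{H/2\pi},\qquad V=\frac{4\pi}{3H^3}.
\end{equation}
Here $N_{bulk}$ carries its sign, so it is the $\epsilon N_{bulk}$ of \cite{KM}. The quantity we study is
\begin{equation}
\nu=\frac{N_{bulk}}{N_{surf}}=-\frac{\rho+3p}{6H^2}.
\end{equation}
In flat FLRW, $\nu=-(1+3\omega)/2$, and equipartition means $\omega=-1$.

The Raychaudhuri equation $3\dot H+3H^2+|\sigma|^2=-\frac12(\rho+3p)$ becomes
\begin{equation}\label{ray}
|\sigma|^2=3H^2(\nu-1)-3\dot H ,
\end{equation}
or equivalently
\[
\frac{dV}{dt}=l_p^2\,(N_{surf}-N_{bulk})+\frac{4\pi|\sigma|^2}{3H^4}.
\]
This is the law of emergence with a shear term (compare \cite[Sec.~4.4]{Paddy2}). Shear can therefore hold $V$ constant while $N_{bulk}>N_{surf}$. Combining the Raychaudhuri equation with the Gauss equation $2\rho=R+6H^2-|\sigma|^2$ gives
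\begin{align}
R&=3|\sigma|^2+3(\rho+p)+6\dot H,\label{gauss}\\
\rho-3H^2&=|\sigma|^2+\tfrac32(\rho+p)+3\dot H.\label{rho}
\end{align}

We say that an observer \emph{maximizes entropy} if
\begin{equation}\label{max}
H\to H_\infty\in(0,\infty)\quad\text{and}\quad \dot H\to0\qquad(t\to\infty).
\end{equation}
For an expanding observer this says that $S$ has a finite positive limit and $\dot S\to0$. It follows from the conditions of \cite{KM}, namely that $S$ is bounded, with $\dot S\ge0$ and $\ddot S<0$ at late times. By \eqref{ray}, such an observer has $\liminf\nu\ge1$.

Our only assumption on matter, made throughout Sections 3 and 4, is an asymptotic null energy condition. There is a continuous function $\beta(t)\ge0$ with $\beta(t)\to0$ such that
\begin{equation}\label{nec}
T(u+e,u+e)\ge-\beta(t)\quad\text{for all unit vectors } e\perp u .
\end{equation}
The usual condition is $\beta=0$. Condition \eqref{nec} also admits phantom matter, provided the total violation dies out.

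Let $P$ be the restriction of $T+(\rho+\beta)g$ to the slice, and put
\begin{equation}
w=\tfrac13\tr P=\rho+p+\beta,\qquad F=|\sigma|^2+w .
\end{equation}
Applying \eqref{nec} to $\pm e$ gives $P(e,e)\ge2|q(e)|$. Hence $P\ge0$, $w\ge0$ and $F\ge0$. Moreover, each component of $T+\rho g$ in an orthonormal frame containing $u$ is at most $3w+\beta$ in size. Let $\|\cdot\|$ be the Euclidean norm of such components. For an observer who maximizes entropy, \eqref{ray} and \eqref{rho} now give
\begin{equation}\label{hair}
|\nu-1|+|\sigma|^2+\|T+3H_\infty^2\,g\|\le CF+o(1),
\end{equation}
where $C$ depends only on $H_\infty$. So $F$ controls the departure from equipartition, from isotropy and from a pure cosmological constant. By \eqref{gauss},
\begin{equation}\label{RF}
R=3F+6\dot H-3\beta ,
\end{equation}
so this departure shows up as positive spatial curvature.

\section{Holographic equipartition and the constraints on $\nu$}

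Since $\sigma$ is traceless, $|\sigma(e,e)|\le\sqrt{2/3}\,|\sigma|$ for unit $e$. A comoving length element along $e$ grows at the rate $K(e,e)$, and a comoving area element normal to $e$ grows at the rate $3H-K(e,e)$. Therefore
\begin{equation}\label{rates}
\partial_t\ln(\text{length})\ge H-\sqrt{2/3}\,|\sigma|,\qquad
\partial_t\ln(\text{area})\ge 2H-\sqrt{2/3}\,|\sigma| .
\end{equation}
If \eqref{max} holds and $\nu\to\nu_\infty$, then by \eqref{ray} the right-hand sides tend to
\begin{equation}\label{limrates}
H_\infty\Big(1-\sqrt{2(\nu_\infty-1)}\Big)\quad\text{and}\quad
H_\infty\Big(2-\sqrt{2(\nu_\infty-1)}\Big).
\end{equation}
The first is positive for $\nu_\infty<3/2$ and the second for $\nu_\infty<3$. We take the two ranges in turn.

\subsection{Models with $\nu<3/2$}

We use the torical band inequality \cite{Gromov,GrLa}: \emph{if a smooth Riemannian metric on $\mathbb T^{m-1}\times[-1,1]$, $2\le m\le8$, has scalar curvature at least $\lambda>0$, then the distance between the two boundary components is less than $2\pi/\sqrt\lambda$.}

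Applied to one slice, this would control $F$ only at isolated instants. To control long epochs, we fold a time interval into a circle and apply it with $m=5$. The warping by an eigenfunction in Step 3 is the device of \cite{FCS,GrLa}.

\begin{lemma}\label{l1}
For each integer $n\ge1$ there is $\eta_n>0$ with the following property. Let $0<H_0\le n$ and $t_0\ge0$. Let $E(n,H_0,t_0)$ be the set of $x\in\Sigma$ at which, for all $t\ge t_0$,
\begin{enumerate}
\item[(i)] $|H-H_0|\le\eta_n$, \ $|\dot H|\le\eta_n$ and $\beta\le\eta_n$;
\item[(ii)] $H-\sqrt{2/3}\,|\sigma|\ge1/n$;
\item[(iii)] $\int_t^{t+n}F(t',x)\,dt'\ge1/n$.
\end{enumerate}
Then $E(n,H_0,t_0)$ is closed and has empty interior.
\end{lemma}

\begin{proof}
Set
\[
\ell=2\pi n,\qquad \lambda=\frac1{8n\ell^2},\qquad \eta_n=\frac{\lambda}{17}\,e^{-2n^2}.
\]
The set is closed by continuity. Suppose that it contains a closed coordinate ball $B$, and fix $t_1\ge t_0$.

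\emph{Step 1: folding time.} For $s\in S^1=\mathbb R/\ell\mathbb Z$, let $\tau(s)=\frac n2\big(1-\cos(s/n)\big)$. Then $\tau$ runs twice over $[0,n]$, and $|\tau'|,|\tau''|\le\frac12$. On $S^1\times B$ define the smooth Riemannian metric
\[
g_4=ds^2+e^{-2H_0\tau(s)}\,h_{t_1+\tau(s)} .
\]
From now on, spacetime quantities are evaluated at $t=t_1+\tau(s)$.

A metric $ds^2+\gamma_s$ whose slices have shape operator $A$ has scalar curvature $R_{\gamma_s}-2\partial_s\tr A-(\tr A)^2-|A|^2$. Here $A=\tau'(K-H_0\,\mathrm{Id})$, so by \eqref{RF} the scalar curvature of $g_4$ is
\[
R_4=e^{2H_0\tau}(3F+6\dot H-3\beta)-\tau'^2\big(6\dot H+12(H-H_0)^2+|\sigma|^2\big)-6(H-H_0)\tau'' .
\]
Using (i), $|\sigma|^2\le F$ and $1\le e^{2H_0\tau}\le e^{2n^2}$, we get
\begin{equation}\label{R4}
R_4\ge 2F-17\eta_ne^{2n^2}=2F-\lambda .
\end{equation}
The volume element of $g_4$ is $J\,ds\,dV_{h_{t_1}}$, where $J=\exp\big(3\int_{t_1}^{t_1+\tau}(H-H_0)\,dt\big)$. By (i), $\frac12\le J\le2$.

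\emph{Step 2: a spectral bound.} Fix $x\in B$. By (iii),
\[
\oint F\,ds\ge2\oint F|\tau'|\,ds=4\int_{t_1}^{t_1+n}F\,dt\ge\frac1n .
\]
So any smooth function $\phi$ on the circle has $\min\phi^2\le n\oint F\phi^2ds$. By Cauchy--Schwarz, also $\phi^2\le2\min\phi^2+2\ell\oint\phi_s^2\,ds$ everywhere. Integrating,
\[
\oint\phi^2ds\le2n\ell^2\oint(\phi_s^2+F\phi^2)\,ds .
\]
Inserting $J$ costs a factor of at most $4$, so
\[
\oint(2\phi_s^2+2F\phi^2)J\,ds\ge2\lambda\oint\phi^2J\,ds .
\]
Integrate over $B$, and use \eqref{R4} and $|\nabla\phi|^2\ge\phi_s^2$. For every smooth $\phi$ on $S^1\times B$ this gives
\[
\int\big(2|\nabla\phi|^2+R_4\phi^2\big)\,dV_{g_4}\ge\lambda\int\phi^2\,dV_{g_4}.
\]
Hence the first Dirichlet eigenvalue $\lambda_1$ of $-2\Delta_{g_4}+R_4$ on $S^1\times B$ is at least $\lambda$. Let $\varphi$ be its eigenfunction, which is smooth and positive in the interior.

\emph{Step 3: a wide band.} Choose a thickened torus $W\cong\mathbb T^2\times[-1,1]$ in the interior of $B$, independently of $t_1$. Let $d_0>0$ be the distance in $(W,h_{t_0})$ between its boundary components. On $S^1\times W\times S^1\cong\mathbb T^4\times[-1,1]$, the metric $g_5=g_4+\varphi^2d\theta^2$ has scalar curvature
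\[
R_4-2\,\Delta_{g_4}\varphi/\varphi=\lambda_1\ge\lambda .
\]
By (ii) and \eqref{rates},
\[
e^{-2H_0\tau}h_{t_1+\tau}\ge e^{-2n^2+2(t_1-t_0)/n}\,h_{t_0}.
\]
Projecting curves to $W$ shows that the boundary components of the five-dimensional band are at least $d_0\,e^{-n^2+(t_1-t_0)/n}$ apart. For large $t_1$ this exceeds $2\pi/\sqrt\lambda$, contradicting the band inequality.
\end{proof}

Let $Z$ be the union of the sets $E(n,H_0,t_0)$ over integers $n\ge1$, $t_0\ge0$ and rational $H_0\in(0,n]$. It is meagre, that is, a countable union of closed nowhere dense sets. By Baire's theorem it contains no nonempty open set. We call the observers outside $Z$ \emph{generic}.

Suppose that $x$ maximizes entropy and has $\limsup\nu<3/2$. By \eqref{ray},
\[
a_1=\liminf_{t\to\infty}\big(H-\sqrt{2/3}\,|\sigma|\big)>0 .
\]
Suppose also that $a_2=\liminf_{t\to\infty}\int_t^{t+L}F\,dt'>0$ for some $L>0$. Choose $n>\max(L,H_\infty)$ with $1/n<\min(a_1,a_2)$. Then choose a rational $H_0\in(0,n]$ with $|H_0-H_\infty|<\eta_n$. Since $F\ge0$, conditions (i)--(iii) hold at $x$ for large $t_0$, so $x\in Z$.

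For a generic observer of this kind, therefore, $a_2=0$ for every $L$. We can then pick an interval $I_j\subset[j,\infty)$ of length $j$ with $\int_{I_j}F\,dt\le1/j$, late enough that the $o(1)$ term in \eqref{hair} is below $1/j^2$ on it. This proves our first result.

\begin{theorem}\label{t1}
Assume \eqref{nec}. There is a meagre set $Z\subset\Sigma$ such that the following holds for every observer $x\notin Z$ who maximizes entropy, with $\Lambda=3H_\infty(x)^2$.
\begin{enumerate}
\item[(a)] If $\limsup\nu<3/2$, there are intervals $I_j\subset[j,\infty)$ of length $j$ such that
\[
\int_{I_j}\big(|\nu-1|+|\sigma|^2+\|T+\Lambda g\|\big)\,dt\to0\qquad(j\to\infty).
\]
\item[(b)] If $\nu$ has a limit $\nu_\infty$, then $\nu_\infty=1$ or $\nu_\infty\ge3/2$. If $\nu_\infty=1$ and $\rho+p$ also has a limit, then $\|T+\Lambda g\|\to0$.
\end{enumerate}
\end{theorem}

Part (b) follows from (a): when $\nu_\infty<3/2$, the limits of $\nu-1$ and of $\rho+p$ must vanish, and \eqref{hair} applies. Part (a) assumes no convergence of $\nu$. It also rules out, for generic observers, a final state that oscillates periodically below $3/2$.

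\subsection{Closed models with $\nu<3$}

For $\nu>3/2$ one direction may contract, and the band need not widen. Areas still grow for $\nu<3$, and on a closed space this is enough. We use Llarull's theorem \cite{Llarull} (see also \cite{LSW}): \emph{if a closed connected spin Riemannian 3-manifold admits a smooth map of nonzero degree to the unit sphere $S^3$ that increases no area element, then its scalar curvature is at most $6$ somewhere.}

\begin{lemma}\label{l2}
Let $\Sigma$ be closed, and suppose that $2H-\sqrt{2/3}\,|\sigma|\ge c>0$ on $[t_0,\infty)\times\Sigma$. Then there is a constant $C$ such that $\min_\Sigma R(t,\cdot)\le Ce^{-ct}$ for $t\ge t_0$.
\end{lemma}

\begin{proof}
Passing to a double cover if necessary, we may take $\Sigma$ oriented. Every oriented 3-manifold is spin. Fix a smooth map $f:\Sigma\to S^3$ of degree one, for instance by collapsing the complement of a ball. By compactness, $f$ multiplies $h_{t_0}$-areas by at most some $\alpha_0>0$. By \eqref{rates}, it multiplies $h_t$-areas by at most $\alpha=\alpha_0e^{-c(t-t_0)}$. So $f$ increases no area of the metric $\alpha h_t$, whose scalar curvature is $R/\alpha$. Llarull's theorem gives $\min R\le6\alpha$.
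\end{proof}

\section{Thermodynamic equilibrium of a closed universe}

Let $\Sigma$ be closed. We say that the universe \emph{settles uniformly} if \eqref{max} holds and $\nu\to\nu_\infty$, with all three limits uniform on $\Sigma$. Nothing is assumed about the value of $\nu_\infty$ or about the convergence of $\rho+p$. The functions $H_\infty>0$ and $\nu_\infty\ge1$ are then continuous. There are three cases.

\subsection{Final states with $1<\nu_\infty<3/2$}

The observers in this range form an open set. By Theorem \ref{t1}(b) it is contained in $Z$, so it is empty. Since $\Sigma$ is connected, $\nu_\infty(\Sigma)$ is an interval contained in $\{1\}\cup[3/2,\infty)$. Hence either $\nu_\infty\equiv1$, or $\nu_\infty\ge3/2$ everywhere.

\subsection{Final states with $\nu_\infty\ge3/2$}

Equations \eqref{ray} and \eqref{RF} give $R\ge9H^2(\nu-1)-3\dot H-3\beta$. Therefore
\begin{equation}\label{psc}
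\liminf_{t\to\infty}\ \min_\Sigma R\ge\tfrac92\min_\Sigma H_\infty^2>0 .
\end{equation}
If $\max\nu_\infty<3$, the second expression in \eqref{limrates} has a positive minimum on $\Sigma$. Lemma \ref{l2} then applies and contradicts \eqref{psc}. Hence $\max\nu_\infty\ge3$.

\subsection{Final states with $\nu_\infty=1$}

Here $\sigma\to0$ uniformly, by \eqref{ray}. We show that the stress tensor must approach a cosmological constant. Let $\langle\cdot\rangle$ be the volume average on $(\Sigma,h_t)$, and let $H_*=\max H_\infty$. All $o(1)$ terms below are uniform on $\Sigma$.

The volume element grows by the factor $\exp\big(3t(H_\infty+o(1))\big)$. For each $\delta>0$, the volume of $\{H_\infty\le H_*-\delta\}$ thus becomes negligible beside that of the nonempty open set $\{H_\infty>H_*-\delta/2\}$. Hence
\begin{equation}\label{lap}
\langle|H-H_*|\rangle\to0 .
\end{equation}

Put $\mu=\rho-3H^2$. By \eqref{rho}, $\mu=\frac32w+o(1)$. The Bianchi identity gives the conservation law
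\[
\dot\rho+\dv q+K^{ij}P_{ij}=3H\beta .
\]
Since $P\ge0$ and $\tr P=3w$, we have $K^{ij}P_{ij}\ge3(H-|\sigma|)w$. The divergence has zero average, and $H\beta$ and $H\dot H$ tend to zero. Therefore
\begin{align*}
\frac{d}{dt}\langle\mu\rangle&=\langle\dot\mu\rangle+3\big\langle(H-\langle H\rangle)\mu\big\rangle\\
&\le\Big\langle\big(\tfrac32H+3|\sigma|-\tfrac92\langle H\rangle\big)w\Big\rangle+o(1).
\end{align*}
By \eqref{lap} and $H\le H_*+o(1)$, the coefficient of $w$ is at most $-3H_*+o(1)$. As $w\ge0$, for large $t$ we obtain
\[
\frac{d}{dt}\langle\mu\rangle\le-\tfrac32H_*\langle w\rangle+o(1)=-H_*\langle\mu\rangle+o(1).
\]
It follows that $\limsup\langle\mu\rangle\le0$, so $\langle w\rangle\to0$ and $\langle F\rangle\to0$. Now \eqref{hair}, which holds uniformly here, and \eqref{lap} give $\langle\|T+3H_*^2g\|\rangle\to0$.

\medskip
The three cases together prove our second result.

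\begin{theorem}\label{t2}
Let a closed universe satisfy \eqref{nec} and settle uniformly. Then exactly one of the following holds.
\begin{enumerate}
\item[(A)] Every observer attains holographic equipartition: $\nu_\infty\equiv1$. The shear tends to zero uniformly, and $\langle\|T+\Lambda g\|\rangle\to0$ with $\Lambda=3\max H_\infty^2$.
\item[(B)] $\nu_\infty\ge3/2$ for every observer, $\nu_\infty\ge3$ for some observer, and all late slices have positive scalar curvature.
\end{enumerate}
In particular, (A) holds if a single observer has $\nu_\infty<3/2$, or if all observers have $\nu_\infty<3$, or if $\Sigma$ admits no metric of positive scalar curvature.
\end{theorem}

The last condition covers the 3-torus and all closed hyperbolic manifolds \cite{GrLa}. On these spaces, a universe that settles uniformly must attain equipartition. The flat FLRW final state $\omega\to-1$ of \cite{KM} is the homogeneous isotropic instance of (A).

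\section{Feasibility of the remaining final states}

We now show that the thresholds cannot be raised and that the qualifications in the theorems are needed. The energy condition is checked with the Gauss--Codazzi formula
\begin{equation}\label{null}
T(u+e,u+e)=\big(\Ric_{h_t}+\dot K+3HK\big)(e,e)-3\dot H-|K|^2+2(\dv K-3\,dH)(e),
\end{equation}
where $\dot K$ is the time derivative of $K^i{}_j$. When $\sigma=0$, the right-hand side is $\Ric_{h_t}(e,e)-2\dot H-4\,dH(e)$.

\subsection{The value $3$ is attained}

Take the Nariai metric on $\Sigma=S^1\times S^2$,
\[
h_t=e^{2\sqrt\Lambda\,t}dz^2+\Lambda^{-1}d\Omega^2 .
\]
It has $T=-\Lambda g$ and $H=\sqrt\Lambda/3$, so the entropy is constant and $\nu\equiv3$. Thus (B) occurs, and $3$ cannot be replaced by a larger number in Theorem \ref{t2}. Even a pure cosmological constant does not guarantee equipartition.

\subsection{Every value from $3/2$ upwards is attained}

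For $k>0$, $0\le\kappa<2k$ and $c>2k(k+\kappa)$, let
\[
h_t=e^{-2\kappa t}d\xi^2+e^{2kt-cz^2}(dy_1^2+dy_2^2),\qquad z=e^{-\kappa t}\xi .
\]
Then $K=\operatorname{diag}(-\kappa,\;k+c\kappa z^2,\;k+c\kappa z^2)$. At $z=0$ we have $\Ric_{h_t}=\operatorname{diag}(2c,c,c)$, while $\dot K$, $\dot H$ and $\dv K-3\,dH$ vanish. So \eqref{null} is at least $c-2k(k+\kappa)>0$ there.

The orthonormal components of $T$ depend only on $z$, and do so continuously. The null energy condition therefore holds for $|z|<z_0$, for some $z_0>0$. Since $|z|\le|\xi|$, it holds for all $t\ge0$ on the slab $\Sigma=\{|\xi|<z_0\}$.

Every observer in the slab maximizes entropy, with $\dot S\ge0$ and $H_\infty=(2k-\kappa)/3$. By \eqref{ray},
\[
\nu_\infty=\frac{3(\kappa^2+2k^2)}{(2k-\kappa)^2}.
\]
As $\kappa/k$ runs over $[0,2)$, this takes every value in $[3/2,\infty)$. Together with Theorem \ref{t1} and de Sitter space, this shows that the finite values of $\nu_\infty$ that an open set of entropy-maximizing observers can share are \emph{exactly}
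\[
\{1\}\cup[3/2,\infty).
\]

\subsection{Exceptional observers exist}

On $\mathbb R^3$, let $h_t=e^{2t}(1+r^2)^{-1/2}dx^2$ with $r=e^t|x|$. Then $\sigma=0$ and
\[
H=\frac12+\frac1{2(1+r^2)},\qquad \dot H=-\frac{r^2}{(1+r^2)^2},\qquad |dH|=\frac r{(1+r^2)^{7/4}}.
\]
The radial eigenvalue of $\Ric_{h_t}$ is $2(1+r^2)^{-3/2}$, and the tangential ones are $(2+\frac34r^2)(1+r^2)^{-3/2}$. Hence
\[
T(u+e,u+e)\ge2\Big[(1+r^2)^{-3/4}-\frac r{1+r^2}\Big]^2\ge0 .
\]
Every observer maximizes entropy and has $\nu\to1$. At $x=0$, however, $H=1$ and $R=6$ for all $t$, which gives $\rho=6$ and $p=-4$. This observer is in exact equipartition with $\omega=-2/3$ forever. So the set $Z$ in Theorem \ref{t1} cannot be omitted.

\subsection{The final cosmological constant may depend on the observer}

Let $H_\infty$ be any smooth positive function on the flat torus $\mathbb T^3$, with minimum $H_{\min}$, and let $0<b<H_{\min}$. Take
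\[
h_t=\exp\big(2tH_\infty(x)-2e^{-bt}\big)\,dx^2 .
\]
Then $\sigma=0$ and $-2\dot H=2b^2e^{-bt}$. This term dominates both $\Ric_{h_t}=O(t^2e^{-2H_{\min}t})$ and $|dH|=O(e^{-H_{\min}t})$, so the null energy condition holds at late times. The universe settles uniformly in case (A), with $\|T+3H_\infty(x)^2g\|\to0$ uniformly. Every smooth positive function thus occurs as the final local cosmological constant. The volume average in Theorem \ref{t2} selects its largest value.

\subsection{The energy condition and the finite entropy are needed}

A Bianchi~I torus with constant $K$ and $H>0$ has constant entropy and $\nu=1+|\sigma|^2/3H^2$, which can lie anywhere in the gap. It has $\rho+p=-|\sigma|^2$ by \eqref{gauss}, so it violates \eqref{nec} unless $\nu=1$.

Nor can equipartition replace \eqref{max}. The flat FLRW universe with scale factor $e^{\sqrt t}$ has $\omega\to-1$ and $\nu\to1$, but $H\to0$ and its entropy is unbounded.

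\section{Conclusion}

We have extended the link between entropy maximization and holographic equipartition from FLRW models to universes with no symmetry. Under an asymptotic null energy condition, a generic observer whose entropy saturates cannot end with $N_{bulk}/N_{surf}$ strictly between $1$ and $3/2$. A closed universe that settles uniformly either attains equipartition everywhere, or reaches at least the Nariai value $3$ somewhere. Both thresholds are optimal. In the first case the stress tensor tends in the mean to a pure cosmological constant, although none was assumed, and different observers may measure different values of it.

The results have the following limits. They concern the local Hubble entropy of a geodesic congruence that stays free of caustics. They therefore complement the Q-screen theorem of \cite{CCD}, which needs symmetry but no energy condition. Generic is meant in Baire's sense, not in the sense of measure. When $\nu$ is not assumed to converge, we obtain arbitrarily long epochs near equipartition, not a limit. We control the expansion and the stress tensor, but not the pointwise Weyl curvature. Finally, we do not know whether $\nu_\infty\ge3$ must hold for every observer in case (B).

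\end{document}
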